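\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathpazo}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\dist}{dist}

\title{Cubulating hyperbolic mapping tori\\ by tossing coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dahmani, Krishna, and Mutanguha's theorem that a hyperbolic mapping torus of a hyperbolic group is cubulable. We choose walls at random and deduce from the linear isoperimetric inequality that some choice is quasiconvex. The argument needs no train tracks and no previously known case of the theorem.
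\end{abstract}

\section{Introduction}

The purpose of this note is to give a direct proof of a theorem of Dahmani, Krishna, and Mutanguha \cite{DKM}:

\begin{thm*}[Corollary~\ref{cor:main}]
Let $G$ be a hyperbolic group. Every hyperbolic group of the form $\Gamma=G\rtimes\Z$ is cubulable.
\end{thm*}

Here \emph{cubulable} means acting properly and cocompactly by automorphisms on a CAT(0) cube complex. Torsion is allowed.

The theorem was reached in stages. For closed surface groups, it comes from Thurston's hyperbolisation together with work of Kahn--Markovic and Bergeron--Wise \cite{KM,BW}, or of Cooper--Long--Reid and Dufour \cite{CLR,Dufour}. For free groups, Hagen and Wise built walls from train track maps \cite{HW16,HW15}; their result is still an input to recent work, such as the preprint \cite{OpenAI} on one-relator groups. Dahmani and Krishna adapted those walls to fully irreducible automorphisms of free products \cite{DK}. The proof in \cite{DKM} is an induction on free factor systems. It starts from the surface case and combines \cite{DK} with the structure of limit trees, a combination theorem of Hsu and Wise \cite{HsuWise}, and Groves and Manning's theorem on improper cubical actions \cite{GM}.

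Of these results we use only the last, and with it the theorems of Agol and Wise on which it rests. Free groups, surface groups, and their free products are treated at once, whether or not the automorphism is irreducible. There is no induction, and we never have to separate points of the boundary.

Here is the idea. A periodic path of splittings of $G$ gives a square complex on which $\Gamma$ acts. Two fibres run through each square, and we may either leave them parallel or cut and cross them. Any set of such choices produces walls. Heading in a given direction along a random wall amounts to a random walk in a planar diagram, and this diagram is nonamenable because $\Gamma$ is hyperbolic. So a long path in a wall is very unlikely to end close to where it began. The Lov\'asz local lemma then provides a periodic choice in which all walls are quasiconvex. Finally, the walls add up to a multiple of the fibre class. This forces the cell stabilisers of the dual cube complex into $G$, where they are known to be virtually special.

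Cutting and cross-joining fibres is an idea of Cooper, Long, and Reid \cite{CLR} that also underlies \cite{Dufour,HW16,DK}. Our complex is a relative of the folded mapping torus of \cite{DKaL}, and our walls resemble the stairsteps that Mj builds from paths of curves \cite{Mj}. Ladders and fibrewise projections come from \cite{Mitra}. Groves and Manning observed that their theorem can replace a ubiquitous family of walls by a single one \cite[Sec.~1.2]{GM}. As far as we know, the count in Section~\ref{sec:count} and the random choice in Section~\ref{sec:coins} are new. The reduction to the torsion-free case in Section~\ref{sec:torsion} is the one in \cite{DKM}, and we include its proof.

We close with a question, which is a version of \cite[Question~1.1]{Mj}.

\begin{question*}
Can random walls be used to cubulate hyperbolic surface-by-free or free-by-free groups?
\end{question*}

\section{A line of trees}\label{sec:trees}

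Until Section~\ref{sec:torsion}, our standing assumptions are:
\begin{itemize}
\item $G=S_1*\cdots*S_p*F_r$ is nontrivial, where $F_r$ is free of rank $r$ and each $S_i$ is the fundamental group of a closed orientable surface of genus at least~$2$;
\item $\Gamma=G\rtimes_\phi\langle t\rangle$ is hyperbolic, where $tgt^{-1}=\phi(g)$.
\end{itemize}
Let $\chi\colon\Gamma\to\Z$ be the homomorphism with kernel $G$ and $\chi(t)=1$.

Call a cocompact simplicial $G$-tree without inversions \emph{admissible} if each nontrivial edge stabiliser is maximal cyclic in $G$, and each nontrivial vertex stabiliser is conjugate to a finitely generated infinite index subgroup of some~$S_i$. Two admissible trees are \emph{adjacent} if they are obtained from a third by collapsing complementary $G$-invariant sets of edges. It is enough that the two sets be disjoint, as we may bisect each remaining edge and give one half to each set.

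\begin{lem}\label{lem:path}
There are admissible trees $T_0,\dots,T_k$ with $k\ge1$, each adjacent to the next, and an isomorphism $\iota\colon T_0\to T_k$ with $\iota(gx)=\phi(g)\iota(x)$.
\end{lem}

\begin{proof}
Take a rose with $r$ petals and join its vertex by an edge to a base point on each surface. Split each surface along an essential simple closed curve that misses the base point, making the same choices on homeomorphic surfaces. The Bass--Serre tree $T_0$ of this splitting is admissible. Automorphisms of $G$ permute the conjugacy classes of the $S_i$, so they act on admissible trees and preserve adjacency. It therefore suffices to connect $T_0$ to its image under each of Fouxe-Rabinovitch's generators of $\mathrm{Aut}(G)$ (see \cite{Gilbert}). These are of three kinds.

The first kind permute isomorphic factors or invert a basis element of $F_r$. They fix $T_0$.

The second kind are the automorphisms of one $S_i$. They are induced by homeomorphisms fixing the base point, so they only change the chosen curve. The curve graph of the surface punctured at the base point is connected \cite[Thm.~4.3]{FM}. Disjoint curves give adjacent trees, since we can split along both.

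The third kind conjugate one $S_i$, or multiply one basis element of $F_r$, by an element $g$ of the product of the other factors. This moves one end of an edge with trivial stabiliser from a vertex $u$ to $g^{\pm1}u$ in the tree of those other factors. Slide that end there equivariantly, one edge at a time. The trees before and after a slide are adjacent, since both are collapses of the tree in which the slide stops halfway.
\end{proof}

Extend this path periodically. We get admissible trees and collapse maps
\[
\cdots\longleftarrow R_{i-1}\longrightarrow T_i\longleftarrow R_i\longrightarrow T_{i+1}\longleftarrow\cdots
\]
and an action of $\Gamma$ on the whole diagram, in which $t$ adds $k$ to the indices. Let $X$ be the union of the mapping cylinders of these maps. It is contractible, and $\Gamma$ acts on it cocompactly.

We regard $X$ as a square complex. Its vertices at \emph{height} $i$ are the vertices of $T_i$. Each vertex of $R_i$ sweeps out an edge of $X$, ascending from height $i$ to height $i+1$. Each edge of $R_i$ is collapsed in exactly one direction, so it sweeps out a triangle. Each edge of $T_i$ lies in one triangle below and one above, and these form a square. Thus a square has a bottom vertex, a top vertex, and two \emph{sides}, each an ascending path of two edges. We identify edges of $X$ with vertices of the $R_i$. The squares containing an edge $v$ of $X$ are then the edges of $R_i$ at $v$. Note that cell stabilisers lie in $G$ and fix their cells pointwise.

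A \emph{flow line} $\alpha$ is a bi-infinite ascending edge path of $X$, that is, a sequence of vertices $\alpha_i\in R_i$ such that $\alpha_{i-1}$ and $\alpha_i$ have the same image in $T_i$. Every ascending path extends to a flow line. A square, seen as an edge of $R_{i-1}$, of $T_i$, or of $R_i$, divides the flow lines into two classes, and the three trees give the same division.

The \emph{ladder} between flow lines $\alpha$ and $\beta$ consists of the edges and squares of $X$ that occur in the segments $[\alpha_i,\beta_i]\subset R_i$. Its squares are those that separate $\alpha$ from $\beta$, and it contains all four edges of each of them. We picture $\alpha$ on the left. Within the ladder, an edge $v$ lies in at most one square $v^-$ to its left and at most one square $v^+$ to its right.

A \emph{gallery} of length $m\ge1$ is a sequence $v_0,e_1,v_1,\dots,e_m,v_m$, where $v_{s-1}$ and $v_s$ are edges on different sides of the square $e_s$, and $e_s\ne e_{s+1}$.

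\begin{lem}\label{lem:gallery}
If $\alpha$ and $\beta$ are flow lines through the first and last edges of a gallery, then the gallery runs from left to right in their ladder. In particular, $\alpha\ne\beta$.
\end{lem}

\begin{proof}
Of the two classes of flow lines defined by $e_s$, let $H_s$ be the one on the side of $v_s$. As $e_s$ and $e_{s+1}$ are distinct edges at the vertex $v_s$ of a tree, $H_{s+1}\subset H_s$. Since $\alpha\notin H_1$ and $\beta\in H_m$, every $H_s$ contains $\beta$ but not $\alpha$.
\end{proof}

\section{Ingredients}

Fix a finite generating set of $G$ and add $t$ to it. The words \emph{bounded}, \emph{near}, and \emph{uniformly}, and the notation $O(\cdot)$, refer to constants that depend only on $\Gamma$, $X$, and such fixed choices.

Each \emph{fibre} $t^jG$ has its own word metric, which is hyperbolic. Right multiplication by $t$ moves points a distance $1$ in $\Gamma$ and is uniformly bi-Lipschitz from one fibre to the next. By the Morse lemma, it coarsely preserves fibre geodesics and closest point projections to quasiconvex subsets of fibres.

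For the surface factors we need a theorem of Scott and Swarup \cite{SS}, in the form given by Dowdall, Kent, and Leininger.

\begin{thm}[cf.\ {\cite[Thm.~1.3]{DKeL}}]\label{thm:SS}
If $S$ is a closed orientable surface group and $S\rtimes\Z$ is hyperbolic, then finitely generated infinite index subgroups of $S$ are quasiconvex in $S\rtimes\Z$. \qed
\end{thm}

\begin{lem}\label{lem:stab}
The cell stabilisers of $X$ are quasiconvex in $\Gamma$.
\end{lem}

\begin{proof}
Each $S=S_i$ is normalised by some $s$ with $\chi(s)>0$. Take a closest point projection of each fibre $s^jG$ to $s^jS$. These maps coarsely commute with right multiplication by $s$, so they form a coarsely Lipschitz retraction of the finite index subgroup $G\rtimes\langle s\rangle$ onto $S\rtimes\langle s\rangle$. The latter is therefore quasiconvex and hyperbolic, and Theorem~\ref{thm:SS} applies.
\end{proof}

The next two theorems, of Sageev and of Groves and Manning, will turn walls into a cubulation.

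\begin{thm}[cf.\ {\cite[Thm.~3.1]{Sageev}, \cite[Sec.~7]{HrW}}]\label{thm:sageev}
Let $H$ be a hyperbolic group, and let $\mathcal P$ consist of finitely many $H$-orbits of partitions of $H$ into two nonempty sets. Suppose the stabiliser of each partition is quasiconvex and has finitely many orbits of Cayley edges joining the two sets. Then $H$ acts cocompactly on a CAT(0) cube complex with quasiconvex hyperplane stabilisers. For some vertex $o$, the combinatorial distance from $o$ to $ho$ is the number of partitions in $\mathcal P$ that separate $1$ from $h$. \qed
\end{thm}

\begin{thm}[cf.\ {\cite[Thms.~A and~D]{GM}}]\label{thm:GM}
Let a hyperbolic group $H$ act cocompactly on a CAT(0) cube complex with quasiconvex hyperplane stabilisers. Then the cell stabilisers are quasiconvex. If they are cubulable, then so is $H$. \qed
\end{thm}

\noindent Groves and Manning state this for virtually (compact) special groups. For hyperbolic groups there is no difference: cubulable implies virtually special \cite{Agol}, and virtually cubulable implies cubulable \cite[Lem.~7.14]{Wise}.

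Our one probabilistic tool is the local lemma of Erd\H{o}s and Lov\'asz. The form below follows from the cited one by giving each event $A$ the weight $2\Pr(A)$.

\begin{thm}[cf.\ {\cite[Lem.~5.1.1]{AS}}]\label{thm:LLL}
Consider finitely many events, each determined by a subset of a family of independent coins. Suppose that, for each event $A$, the probabilities of the events sharing a coin with $A$, including $A$ itself, sum to at most $1/4$. Then with positive probability none of the events occurs. \qed
\end{thm}

Lastly, we record a standard local-to-global principle.

\begin{lem}\label{lem:chain}
There is a constant $C_0$ with the following property. Let $\kappa\ge1$, and let $Z_0,\dots,Z_\ell\subset\Gamma$ be $\kappa$-quasiconvex, with $Z_s\cap Z_{s+1}\ne\emptyset$ and $\dist(Z_{s-1},Z_{s+1})\ge C_0\kappa$ for all $s$. Then $\bigcup Z_s$ is $O(\kappa)$-quasiconvex.
\end{lem}

\begin{proof}
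It suffices to consider a geodesic from $z_0\in Z_0$ to $y\in Z_\ell$. Let $z_s$ be a closest point of $Z_s$ to $z_{s-1}$. Every geodesic from $z_{s-1}$ to $Z_s$ passes within $O(\kappa)$ of $z_s$. Taking one that ends in $Z_{s-1}\cap Z_s$, we see that $z_s$ is within $O(\kappa)$ of $Z_{s-1}$. So the broken geodesic through $z_1,\dots,z_\ell$ has segments of length at least $C_0\kappa-O(\kappa)$ and Gromov products $O(\kappa)$ at its corners. If $C_0$ is large, it is at Hausdorff distance $O(\kappa)$ from $[z_1,z_\ell]$. Its segments, and also $[z_0,z_1]$ and $[z_\ell,y]$, lie within $O(\kappa)$ of $\bigcup Z_s$. Hence so does $[z_0,y]$.
\end{proof}

\section{Counting galleries}\label{sec:count}

Fix a finite subcomplex $Q\subset X$ whose translates cover $X$. We locate a cell $c$ in $\Gamma$ by the nonempty set
\[
N(c)=\{\gamma\in\Gamma : c\subset\gamma Q\}.
\]
Then $N(\gamma c)=\gamma N(c)$, and $N(c')\subset N(c)$ when $c$ is a face of $c'$. Each element of $\Gamma$ belongs to $N(c)$ for a bounded number of cells $c$. As $N(c)$ is a finite union of $\Stab(c)$-orbits, these sets are uniformly quasiconvex by Lemma~\ref{lem:stab}. If $c$ meets height $i$, then $N(c)$ lies near the fibre $t^jG$ with $j=\lfloor i/k\rfloor$. Consequently, a geodesic of $\Gamma$ between points of $N(c)$ can be pushed into that fibre with bounded stretch.

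We want an isoperimetric inequality for ladders. When $G$ is free, $\Gamma$ acts freely on $X$, and Lemma~\ref{lem:iso} follows at once from the linear isoperimetric inequality. The next lemma is needed only because surfaces contribute infinite stabilisers.

\begin{lem}\label{lem:lift}
Let $d\ge1$, and let $v,w$ be edges with $\dist(N(v),N(w))\le d$. There are flow lines through $v$ and $w$, and a point $x_c\in N(c)$ for each edge or square $c$ of their ladder, such that $\dist(x_c,x_{c'})=O(d)$ whenever $c$ and $c'$ share a vertex.
\end{lem}

\begin{proof}
A \emph{column} is a sequence $\sigma_j\in t^jG$, $j\in\Z$, with bounded steps. Columns are uniform quasigeodesics because $\chi$ is Lipschitz. The \emph{rungs} between two columns $\sigma,\tau$ are fibre geodesics $[\sigma_j,\tau_j]$. Consecutive rungs are at bounded Hausdorff distance. So each point of a rung lies on a column, with a larger bound on its steps, that meets every rung.

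\begin{claim*}
If $\sigma$ and $\tau$ come within distance $d$ of each other, then for any rung and any cell $c$, the points of the rung near $N(c)$ form a set of diameter $O(d)$.
\end{claim*}

We may assume the rung lies in a fibre $t^jG$ near $N(c)$. Push $N(c)$ into this fibre by powers of $t$. The resulting set $A$ is uniformly quasiconvex both in $\Gamma$ and in the fibre, and the two metrics on it are comparable. Let $a,b$ be closest points of $A$ to $\sigma_j,\tau_j$ in the fibre. Points of the rung near $A$ are near the fibre geodesic from $a$ to $b$, so we must show that $\dist(a,b)=O(d)$. By inserting the columns $z\langle t\rangle$ through the vertices $z$ of a shortest path from $\sigma$ to $\tau$, we reduce to $d=1$. Some rung then has bounded length.

If $a$ and $b$ are far apart, the $j$th rung passes near both, so each is near a column that meets the short rung. A geodesic of $\Gamma$ from $a$ to $b$ lies near the union of these two columns. It also lies near $A$, and hence near $t^jG$. But a column is near $t^jG$ only near its $j$th term. So the whole geodesic lies near $\{a,b\}$, and its length is bounded. This proves the claim.

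Choose $x\in N(v)$ and $y\in N(w)$ at distance at most $d$. For any edge $v'$, cocompactness shows that each point of $N(v')$ is near $N(v'')$ for some edge $v''$ continuing $v'$ upwards, and likewise downwards. Iterating from $x$, we get a flow line $\alpha$ through $v$ and a column $\sigma$ through $x$, with $\sigma_j$ near $N(\alpha_i)$ whenever $j=\lfloor i/k\rfloor$. Construct $\beta$ and $\tau$ from $w$ and $y$ in the same way.

For such $i$ and $j$, take a finite subtree $D\subset R_{i-kj}$ that contains $\sigma_j^{-1}\alpha_i$ and $\tau_j^{-1}\beta_i$ and meets its translates by the generators of $G$. These two vertices range over a fixed finite set, so $k$ fixed subtrees serve in all cases. The translates $zD$, for $z$ on the $j$th rung, have connected union, so they cover $[\alpha_i,\beta_i]$. Thus for each $c$ in this segment we can choose $x_c\in N(c)$ near the $j$th rung. If $c$ and $c'$ share a vertex $u$ of $X$, then $x_c$ and $x_{c'}$ lie in $N(u)$ and near a common rung, and the claim applies.
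\end{proof}

For a set $\Sigma$ of squares in a ladder, let $\partial\Sigma$ be the set of edges that lie in exactly one of them.

\begin{lem}\label{lem:iso}
There is $K=O(d)$ such that $|\Sigma|\le K|\partial\Sigma|$ for every finite set $\Sigma$ of squares in the ladder of Lemma~\ref{lem:lift}.
\end{lem}

\begin{proof}
As $X$ is a contractible $2$-complex, each $1$-cycle bounds a unique $2$-chain. Call the $\ell^1$-norm of that chain the \emph{area} of the cycle. Area is subadditive and $\Gamma$-invariant. Orient each square of the ladder so that its boundary is its right side minus its left side. The boundary of the chain $\Sigma$ then has area $|\Sigma|$ and is a sum of loops in the ladder of total length $|\partial\Sigma|$. So it suffices to show that a loop $v_1\cdots v_\ell$ in the ladder has area $O(d\ell)$.

Let $u_s$ be the vertex between $v_s$ and $v_{s+1}$, with indices modulo $\ell$. A geodesic from $x_{v_s}$ to $x_{v_{s+1}}$ has length $O(d)$ and stays near $N(u_s)$. Together these geodesics form a loop $\lambda$ of length $O(d\ell)$ in the Cayley graph of $\Gamma$. Fix an equivariant map $\psi$ from that graph to $X$ that sends edges to edge paths. By the linear isoperimetric inequality in $\Gamma$, the loop $\psi(\lambda)$ has area $O(d\ell)$.

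There are finitely many orbits of pairs $(z,u)$ with $u$ a vertex and $z\in\Gamma$ near $N(u)$. For all such pairs, join $\psi(z)$ to $u$ by an edge path, equivariantly. These paths cut the difference between $\psi(\lambda)$ and $v_1\cdots v_\ell$ into $O(d\ell)$ loops, one for each edge of $\lambda$ and one for each $v_s$. Those loops belong to a fixed finite set of orbits, so each has bounded area.
\end{proof}

At most $2^m$ galleries of length $m$ run to the right from a given edge of a ladder. We now show that very few of them end close to their starting point. The first half of the proof is the usual argument for Cheeger's inequality (see \cite{Dodziuk}).

\begin{prop}\label{prop:count}
There is a constant $C$ such that, for all $d,m\ge1$, the number of $\Gamma$-orbits of galleries of length $m$ with $\dist(N(v_0),N(v_m))\le d$ is at most
\[
2^m\exp\Big(Cd-\frac{m}{Cd^2}\Big).
\]
\end{prop}

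\begin{proof}
Balls in $\Gamma$ grow at most exponentially, so there are $e^{O(d)}$ orbits of pairs $(v_0,v_m)$. Fix one such pair and take the ladder given by Lemma~\ref{lem:lift}. By Lemma~\ref{lem:gallery}, all galleries from $v_0$ to $v_m$ run from left to right in it. For squares $e,e'$ of the ladder, let $P(e,e')$ be half the number of edges $v$ with $v^-=e$ and $v^+=e'$. If there are any galleries from $v_0$ to $v_m$, then those of length $m$ number $2^{m-1}P^{m-1}(v_0^+,v_m^-)$.

Let $f\ge0$ be a finitely supported function on the squares of the ladder, and read $f(v^\pm)$ as $0$ when that square is missing. Each square has four edges, so, in the $\ell^2$-norm,
\[
\sum_v\big(f(v^+)\pm f(v^-)\big)^2=4\|f\|^2\pm4\langle Pf,f\rangle .
\]
Apply Lemma~\ref{lem:iso}, with $K\ge1$, to the superlevel sets of $f^2$, and then use the Cauchy--Schwarz inequality:
\[
\|f\|^2\le K\sum_v\big|f(v^+)^2-f(v^-)^2\big|\le 4K\sqrt{\|f\|^4-\langle Pf,f\rangle^2}.
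\]
It follows that $\langle Pf,f\rangle\le\rho^2\|f\|^2$ for $\rho=1-1/(64K^2)$.

Now let $\delta$ be the indicator function of $v_m^-$ and put $f=\sum_{s=0}^{m-1}\rho^{-s}P^s\delta$. Then $f\le\delta+\rho^{-1}Pf$. Pairing with $f$ gives $\|f\|^2\le\|f\|+\rho\|f\|^2$, so $\|f\|\le 64K^2$. Hence
\[
P^{m-1}(v_0^+,v_m^-)\le\rho^{m-1}f(v_0^+)\le 64K^2\rho^{m-1}.
\]
Since $K=O(d)$, this is the required bound.
\end{proof}

\section{The coin toss}\label{sec:coins}

Let $d$ be a large integer and put $n=d^4$. Implied constants do not depend on~$d$. A gallery is \emph{bad} if its length $m$ lies between $n$ and $3n$ and $\dist(N(v_0),N(v_m))\le d$.

We need finitely many coins, arranged so that no bad gallery meets the same coin twice. This takes two finite covers. The first is unnecessary when $G$ is free.

\begin{lem}\label{lem:cover}
There is a characteristic finite index subgroup $G'\le G$ such that $G/G'$ has exponent $e^{O(d)}$ and consecutive squares of a bad gallery never lie in the same $G'$-orbit.
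\end{lem}

\begin{proof}
The groups $S_i$ and $\Z$ embed in the reflection group of a right-angled pentagon \cite{Scott}. So $G$ embeds in a right-angled Coxeter group, and hence in some $\mathrm{GL}_\nu(\Z)$. Elements of length at most $L$ in $G$ have entries of size $e^{O(L)}$, so the nontrivial ones remain nontrivial modulo some $q=e^{O(L)}$. Let $G'$ be the intersection of the kernels of all homomorphisms $G\to\mathrm{GL}_\nu(\Z/q)$. It contains no nontrivial element of length at most $L$, and $G/G'$ has exponent at most $q^{\nu^2}$. We check that some $L=O(d)$ works.

Suppose $e,v,e'$ are consecutive terms of a bad gallery and $e'=ge$ with $g\in G'$. By Lemmas~\ref{lem:gallery} and~\ref{lem:lift}, there are $x\in N(e)$ and $x'\in N(e')$ at distance $O(d)$. As $G'$ is normal in $\Gamma$, we may translate so that $x=1$. Then $e$ and $x'^{-1}e'$ are squares of $Q$ in the same orbit, so $e'=he$ for some $h$ near $x'$. We have $h\in g\Stab(e)\subset G$. Since $1$ and $h$ lie in $N(v)$, the length of $h$ in $G$ is also $O(d)$.

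If $\Stab(e)$ is trivial, then $h=g$ is a nontrivial element of $G'$. Otherwise $\Stab(e)=\langle a\rangle$ with $a$ of bounded length. This maximal cyclic subgroup is the centraliser of $a$ and does not contain $h$, so $hah^{-1}a^{-1}=gag^{-1}a^{-1}$ is a nontrivial element of $G'$. In both cases the element has length $O(d)$, which is impossible when $L$ is a large enough multiple of $d$.
\end{proof}

Put $\Gamma'=G'\rtimes\langle t\rangle$. Let $Y$ be the bipartite graph with a node for each edge and each square of $X$, joined by incidence. Galleries are paths in $Y$. A bad gallery projects to an immersed path in the finite graph $Y/\Gamma'$. At edge nodes this is Lemma~\ref{lem:cover}, and at square nodes it holds because the stabiliser of a square fixes its four edges.

As free groups are residually finite, $Y/\Gamma'$ has a finite cover $\Theta$ of girth greater than $6n$. Let $M$ be its degree, and let $\widehat Y$ be the fibre product of $Y$ and $\Theta$ over $Y/\Gamma'$. Then $\widehat Y$ is an $M$-sheeted cover of $Y$. The group $\Gamma'$ acts on it through the first coordinate, with quotient $\Theta$, and each node has the same stabiliser as its image in $Y$. Every lift of a bad gallery to $\widehat Y$ projects to an embedded path in $\Theta$, which we also call \emph{bad}.

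There are two ways to pair the edges on one side of a square with those on the other: \emph{parallel}, where paired edges have the same height, and \emph{crossed}. Choose one at each square node of $\Theta$ and lift these choices to $\widehat Y$. Split each square node of $\widehat Y$ into two nodes of valence two accordingly. The components of the resulting graph are the \emph{walls}. The group $\Gamma'$ permutes them with finitely many orbits. An immersed path between edge nodes of a wall projects to a gallery.

\begin{prop}\label{prop:coins}
If $d$ is large enough, the pairings can be chosen so that no wall contains a lift of a bad gallery.
\end{prop}

\begin{proof}
Choose them by tossing independent fair coins at the square nodes of $\Theta$. For each bad path, consider the event that it follows the chosen pairing at all of its $m$ square nodes. These nodes are distinct, so the event has probability $2^{-m}$.

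Fix a square node $\theta$ of $\Theta$ and a node $\hat e$ of $\widehat Y$ above it, with image $e$ in $Y$. Every bad path through $\theta$ is obtained by lifting at $\hat e$ a bad gallery through $e$, and it depends only on the $\Stab_{\Gamma'}(e)$-orbit of that gallery. Within one $\Gamma$-orbit of galleries of length $m$, those through $e$ form at most $m$ orbits under $\Stab_\Gamma(e)$. As $\Stab_\Gamma(e)$ is cyclic, $\Stab_{\Gamma'}(e)$ has index $e^{O(d)}$ in it by Lemma~\ref{lem:cover}. By Proposition~\ref{prop:count}, the probabilities of the events involving $\theta$ therefore sum to at most
\[
\sum_{m=n}^{3n} m\,e^{O(d)}\exp\Big(Cd-\frac m{Cd^2}\Big)\le\exp\Big(O(d)-\frac{d^2}{C}\Big).
\]
For large $d$ this is less than $1/(12n)$. Each event involves at most $3n$ coins, so Theorem~\ref{thm:LLL} applies.
\end{proof}

These walls give the theorem under our standing assumptions.

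\begin{thm}\label{thm:central}
Let $G$ be a free product of finitely many closed orientable surface groups of genus at least $2$ and a free group of finite rank. If $\Gamma=G\rtimes_\phi\Z$ is hyperbolic, then $\Gamma$ is cubulable.
\end{thm}

\begin{proof}
We may assume $G$ is nontrivial. Fix a large $d$ and take the walls of Proposition~\ref{prop:coins}.

\smallskip
\emph{Wall stabilisers are quasiconvex.} For a wall $\omega$, let $N(\omega)$ be the union of the sets $N(v)$ over the edges $v$ that lie under nodes of $\omega$. Any two such edges are joined by a gallery $v_0,e_1,\dots,v_m$ that lifts to $\omega$, and so has no bad subgallery. Form the blocks
\[
Z_s=N(v_{sn})\cup N(v_{sn+1})\cup\dots\cup N(v_{(s+1)n}),
\]
the last of which may be shorter. The sets $N(v_{j-1})$ and $N(v_j)$ are uniformly quasiconvex and both contain $N(e_j)$. Since geodesic $(n+2)$-gons are $O(\log n)$-thin, each block is $O(\log d)$-quasiconvex. Consecutive blocks meet, and $\dist(Z_{s-1},Z_{s+1})>d$ because no subgallery is bad. For large $d$, Lemma~\ref{lem:chain} shows that $N(\omega)$ is quasiconvex.

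There are finitely many $\Gamma'$-orbits of pairs $(\hat v,x)$, with $\hat v$ a node of $\widehat Y$ over an edge $v$ and $x\in N(v)$. An element that takes one node of $\omega$ to another stabilises $\omega$. So $\Stab_{\Gamma'}(\omega)$ has finitely many orbits in $N(\omega)$ and is quasiconvex.

\smallskip
\emph{Walls separate, and they measure height.} By Lemma~\ref{lem:gallery}, two distinct edge nodes of $\omega$ never lie over the same flow line. So we may view $\omega$ as a set of edges of $X$, and it contains either no edge of a given square or exactly one edge of each side. With edges oriented upwards, its indicator function is thus a cocycle. As $X$ is simply connected, it is the coboundary of an integer-valued function $b_\omega$ on the vertices.

The lower endpoints of two paired edges of $\omega$ are joined, through the bottom vertex of their square, by a path that avoids $\omega$. Since $\omega$ is connected, we may normalise $b_\omega$ to be $0$ at all lower endpoints of its edges, and so $1$ at all upper endpoints. Then $b_\omega$ takes only these two values. Each edge of $X$ belongs to exactly $M$ walls. Hence, for a fixed vertex $u$ and any $\gamma\in\Gamma'$,
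\begin{equation}\label{eq:height}
\sum_\omega\big(b_\omega(\gamma u)-b_\omega(u)\big)=Mk\,\chi(\gamma).
\end{equation}

\smallskip
\emph{The dual cube complex.} Each wall partitions $\Gamma'$ according to the value of $b_\omega(\gamma u)$. Let $\mathcal P$ be the set of nontrivial partitions obtained in this way. There is a number $B$ such that at most $B$ walls cut any given Cayley edge of $\Gamma'$. So there are finitely many orbits of pairs formed by a wall and a Cayley edge that it cuts, and each wall stabiliser has finitely many orbits of cut edges. Moreover, each partition in $\mathcal P$ comes from at most $B$ walls, so its stabiliser contains a wall stabiliser with finite index. Theorem~\ref{thm:sageev} now gives a cocompact action of $\Gamma'$ on a CAT(0) cube complex with quasiconvex hyperplane stabilisers.

By \eqref{eq:height}, an element $\gamma$ moves the vertex $o$ a distance at least $|\chi(\gamma)|/B$. A cell stabiliser has bounded orbits, so $\chi$ vanishes on it and it lies in $G$. It is also quasiconvex by Theorem~\ref{thm:GM}, and so finitely generated. By Kurosh's theorem it is the fundamental group of a finite wedge of circles and closed orientable surfaces, and such a group is cubulable. Theorem~\ref{thm:GM} shows that $\Gamma'$ is cubulable, and then so is $\Gamma$ by \cite[Lem.~7.14]{Wise}.
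\end{proof}

\section{Allowing torsion}\label{sec:torsion}

We now drop the standing assumptions. The following structure result is known, and the argument is that of \cite[Sec.~5]{DKM}. See \cite{LMM} for a generalisation.

\begin{prop}\label{prop:structure}
If $G$ and $\Gamma=G\rtimes\Z$ are hyperbolic, then $G$ has a characteristic finite index subgroup that is a free product as in Theorem~\ref{thm:central}.
\end{prop}

\begin{proof}
By \cite{Dunwoody}, $G$ splits as a finite graph of groups with finite edge groups and with vertex groups that are finite or one-ended. Let $H$ be a one-ended vertex group. It is quasiconvex in $G$, hence hyperbolic. It also represents one of finitely many conjugacy classes of maximal one-ended subgroups of $G$, so some $s\in\Gamma\smallsetminus G$ normalises it. A two-ended subgroup of $H$ has finite index in its normaliser in $\Gamma$, so no element $hs^j$ with $h\in H$ and $j\ne0$ can normalise one.

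Suppose $H$ is not virtually a closed surface group. Then $H$ has a canonical JSJ splitting over two-ended subgroups \cite{Bowditch}, and $s$ permutes the finitely many conjugacy classes of its edge groups. By the previous paragraph there can be no edges, so $H$ does not split over a two-ended subgroup. Hence $\mathrm{Out}(H)$ is finite \cite[Cor.~1.3]{BF}. Some $hs^j$ with $j\ne0$ then centralises $H$, a contradiction.

So each vertex group has a normal finite index subgroup that is trivial or a closed orientable surface group, necessarily of genus at least $2$. Dividing the vertex groups by these subgroups maps $G$ onto the fundamental group of a finite graph of finite groups, which is virtually free. The preimage of a free finite index subgroup acts on the Bass--Serre tree of $G$ with trivial edge stabilisers, and its vertex stabilisers are conjugates of the chosen subgroups. Any finite index subgroup of this preimage has the required form, and we may take one that is characteristic in $G$.
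\end{proof}

\begin{cor}\label{cor:main}
Let $G$ be a hyperbolic group. Every hyperbolic group of the form $\Gamma=G\rtimes\Z$ is cubulable.
\end{cor}

\begin{proof}
Let $G_0$ be given by Proposition~\ref{prop:structure}. The subgroup $G_0\rtimes\Z$ has finite index in $\Gamma$ and is cubulable by Theorem~\ref{thm:central}. Apply \cite[Lem.~7.14]{Wise} once more.
\end{proof}

\end{document}
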